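\documentclass[10pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}

\title{Factorial reduction in conservative matrix fields}
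\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A conservative matrix field is a flat system of linear difference
equations in several variables. Each lattice ray determines a sequence
of rational matrices, and the ray has factorial reduction if their
heights grow only exponentially. We determine how this property
depends on the ray, for balanced fields of any rank and dimension
whose poles lie on rational hyperplanes. It is independent of the base
point, and the directions in which it holds form a linear subspace cut
out by the polar hyperplanes translated to the origin. In particular,
factorial reduction along one ray that is parallel to no polar
hyperplane implies factorial reduction along every ray.
\end{abstract}
\maketitle

\section{Introduction}
Irrationality proofs based on linear recurrences depend on a
surprising amount of cancellation. The classical instance is Ap\'ery's
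recurrence for $\zeta(3)$ \cite{Ap}:
\begin{equation}\label{apery}
(n+1)^3u_{n+1}-(34n^3+51n^2+27n+5)u_n+n^3u_{n-1}=0.
\end{equation}
Solving \eqref{apery} step by step suggests denominators of size
$n!^3$. In fact, the denominators of a rational solution divide a
constant multiple of $\lcm(1,\dots,n)^3$. This drop from factorial to
exponential size is known as \emph{factorial reduction} \cite{BD}. It
is rare, and it was used in \cite{El} as the test in a large computer
search for formulas for constants.

The formulas found by that search fit into families with several
discrete parameters. A \emph{conservative matrix field} of dimension
$d$ and rank $r$ is a collection of matrices $M_w\in\GL_r(\Q(\bx))$,
where $w\in\Z^d$ and $\bx=(x_1,\dots,x_d)$, such that
\begin{equation}\label{flat}
M_{w+w'}(\bx)=M_w(\bx)M_{w'}(\bx+w).
\end{equation}
The same objects occur as contiguity relations and as Gosper's
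path-invariant matrix systems \cite{Go}; see \cite{W} for a general
account. A base point $x\in\Q^d$ and a direction $v\in\Z^d$ determine a
\emph{trajectory}, that is, the sequence $M_{nv}(x)$. One field thus
contains infinitely many recurrences, and one looks among them for
good Diophantine approximations. This raises a basic question. If one
trajectory has factorial reduction, which others have it?

Experiments indicate that the property persists when the direction is
changed \cite{El,W}. Weinbaum, Leibtag, Kalisch, Shalyt, and Kaminer
conjecture that the irrationality measure of the resulting
approximations is continuous in the direction
\cite[Conjecture~2]{W}. Since this measure is trivial without
factorial reduction, their conjecture predicts that factorial
reduction passes from a direction to the nearby ones. To our
knowledge, the only general results concern two elementary
operations: moving the base point by a lattice vector, and replacing
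$v$ by a multiple \cite[Section~3.2]{Le}. Other results require
explicit formulas for the solutions. This is the case for David's
treatment of the $\zeta(3)$ field \cite{Da}, for the integrals of Rhin
and Viola \cite{RV}, and for the balanced multisums of Garoufalidis
\cite{Ga}.

In this paper, we answer the question using only \eqref{flat}. We
assume that the field is \emph{split} and \emph{balanced}: its poles
lie on rational hyperplanes, and $\deg M_w+\deg M_w^{-1}$ is bounded.
The translates of the polar hyperplanes to the origin are finite in
number, and we call them \emph{walls}. We prove that there is an
intersection of walls $F\subset\Q^d$ such that a trajectory has
factorial reduction exactly when its direction lies in $F$. Therefore,
a single direction off the walls decides the matter for the whole
field. We do not prove the continuity conjecture of \cite{W}. However,
in rank two we deduce that, off the walls, the lower irrationality
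measure is nontrivial either for all geometrically convergent
trajectories or for none.

The proof regards the restrictions of the field to the lines parallel
to $v$ as deformations of one difference system, in the spirit of the
isomonodromy transformations of \cite{Bo}. The matrices $M_w$ are the
isomorphisms between these systems. After a change of lattice at
infinity, the Mellin transform turns the systems into differential
equations of bounded rank. The estimates of Dwork and Robba \cite{DR}
apply to all of them with the same constants. One singular point of
the differential equation then controls motion along the lines, and a
second one controls motion from line to line.

The paper is organized as follows. Section~\ref{differential} collects
what we need about $p$-adic differential equations. In
Section~\ref{difference}, we attach a growth rate $\La_p$ to a
difference system at each prime. We bound these rates in terms of
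heights (Proposition~\ref{average}) and derive two uniform estimates
from them (Propositions~\ref{products} and \ref{formal}). The main
result, Theorem~\ref{main}, is stated in Section~\ref{fields}, where we
also construct the subspace $F$. Its proof is completed in
Section~\ref{propagation}. Section~\ref{examples} treats the
$\zeta(3)$ field and shows that neither hypothesis can be omitted.

\section{Differential Systems}\label{differential}
This section fixes notation and recalls three standard theorems. We
then prove the estimate on which the rest of the paper depends.

We normalize the $p$-adic absolute value by $|p|_p=1/p$, so that
$|k|_p\ge1/|k|$ for every nonzero integer $k$. The norm of a vector or
matrix is the maximum of the norms of its entries. For $a\in\Q_p^d$ and
$\rho>0$, the Gauss norm of a polynomial $f=\sum f_i(\bx-a)^i$ is
$|f|_{a,\rho}=\max|f_i|_p\rho^{|i|}$. It extends multiplicatively to
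rational functions. Put
\[
\|f\|_\rho=\sup_{a\in\Z_p^d}|f|_{a,\rho}.
\]
This norm is submultiplicative and invariant under integer
translations. If $f$ is a polynomial, we also set
$\|f\|_0=\max_{a\in\Z_p^d}|f(a)|_p$.

\begin{lemma}\label{binomial}
Let $n\ge1$.
\begin{enumerate}
\item\label{bin1} If $f$ is a polynomial of degree at most $n$ and
  $\rho\le1/n$, then $\|f\|_\rho=\|f\|_0$.
\item\label{bin2} One has
  $\binom Xn^{-1}=\sum_{j=0}^{n-1}(-1)^{n-1-j}n\binom{n-1}j(X-j)^{-1}$.
  Hence, for any nonarchimedean absolute value,
  $|\binom Xn|\ge\min_{0\le j<n}|X-j|$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Newton's formula, $f(a+X)$ is a combination of products
$\prod_k\binom{X_k}{i_k}$ with coefficients of norm at most $\|f\|_0$.
The polynomial $\binom Xi=\frac Xi\prod_{0<l<i}(\frac Xl-1)$ has Gauss
norm at most one at radius $\rho\le1/i$. This proves \eqref{bin1}. Part
\eqref{bin2} is the partial fraction expansion.
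\end{proof}

A \emph{lattice} is a free $\Q[[u]]$-submodule of rank $N$ in
$\Q((u))^N$. We write $L_0=\Q[[u]]^N$. The next lemma shows that
changing the lattice introduces no arithmetic denominators.

\begin{lemma}\label{chain}
Let $L\supset L_0$ be a lattice with $\dim_\Q L/L_0=k$. Then $L=UL_0$,
where $U\in\Mat_N(\Z[u^{-1}])$ and $U^{-1}\in\Mat_N(\Z[u])$ have degree
at most $k$ in $u^{-1}$ and $u$, respectively.
\end{lemma}
\begin{proof}
Choose a chain of lattices $L_0\subset L_1\subset\dots\subset L_k=L$
with one-dimensional quotients. The line
$L_1/L_0\subset u^{-1}L_0/L_0\cong\Q^N$ is spanned by the first column
of some $g\in\GL_N(\Z)$. Thus, $L_1=U_1L_0$ with
$U_1=g\diag(u^{-1},1,\dots,1)$. Now apply induction to $U_1^{-1}L$.
\end{proof}

Consider a system $u\frac{d}{du}Y=AY$ with $A\in\Mat_N(\Q(u))$, and
write $\nabla=u\frac d{du}-A$. Define $A_k$ by $u^kY^{(k)}/k!=A_kY$,
and set
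\[
\gamma_p(A)=\max\Bigl(0,\ \limsup_{k\to\infty}\tfrac1k\log|A_k|_{0,1}\Bigr).
\]
Then $\exp(-\gamma_p)$ is the generic radius of convergence, truncated
at one. It is unchanged by rational gauge transformations, by passing
to the dual system $-{}^tA$, and by the change of variable
$u\mapsto1-u$.

\begin{theorem}\label{known}\mbox{}
\begin{enumerate}
\item\label{DR} \textup{(Dwork--Robba \cite{DR};
  \cite[Chapter~IV]{DGS}.)} If $|A|_{0,1}\le1$, then
  $|A_k|_{0,1}\le k^{N-1}\exp(k\gamma_p(A))$ for all $k\ge1$.
\item\label{Katz} \textup{(Katz \cite{Ka}; in this form,
  \cite[Chapters~III and VII]{DGS}.)} If
  $\sum_{p\ge p_0}\gamma_p(A)<\infty$ for some $p_0$, then every
  singular point is regular and has rational exponents.
\item\label{GL} \textup{(G\'erard--Levelt \cite{GL}.)} If the system is
  regular singular at $u=0$, then the lattice
  $L_0+\nabla L_0+\dots+\nabla^{N-1}L_0$ is stable under $\nabla$.
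\end{enumerate}
\end{theorem}

The following is an inhomogeneous variant of the bounds at regular
singular points due to Christol and Dwork \cite{CD}; compare
\cite[Chapter~V]{An}. We give a proof because the uniformity of the
constants is essential.

\begin{lemma}\label{inverse}
Suppose that $A\in\Mat_N(\Q(u))$ has its Taylor expansion in
$\Mat_N(\Z_p[[u]])$. Suppose also that the eigenvalues
$\alpha_1,\dots,\alpha_N$ of $A(0)$ lie in $\Z_p$ and satisfy
$|\alpha_i-j|_p\ge\rho>0$ for $0\le j<n$. Then $\nabla$ is invertible
on $(\Q_p[u]/u^n)^N$, and its inverse has norm at most
\[
\rho^{-N}(Nn)^N\exp(Nn\gamma_p(A)).
\]
\end{lemma}
\begin{proof}
The operator $\binom\nabla k=\frac{u^k}{k!}(\frac d{du}-\frac Au)^k$
acts on constant vectors by the transpose of $(-{}^tA)_k$. This matrix
has no pole in the open unit disk, so its Taylor coefficients are
bounded by its Gauss norm. By the Leibniz rule and
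Theorem~\ref{known}\eqref{DR}, $\binom\nabla k$ has norm at most
$k^{N-1}\exp(k\gamma_p)$ for $k\ge1$.

On the graded piece of degree $j$, $\nabla$ acts as $j-A(0)$. By the
Cayley--Hamilton theorem, it is annihilated by
$f(X)=\prod_i\binom{X+\alpha_i}n$. Lemma~\ref{binomial} gives
$|f(0)|_p\ge\rho^N$. Hence $\nabla^{-1}=-f_1(\nabla)/f(0)$, where
$f_1=(f-f(0))/X$. Since $f(\Z_p)\subset\Z_p$, we may write
$f=\sum_{k\le Nn}c_k\binom Xk$ with $c_k\in\Z_p$. Then
$f_1=\sum_{k\ge1}\frac{c_k}k\binom{X-1}{k-1}$, so $\|f_1\|_0\le Nn$.
Thus, $f_1$ is a combination of the $\binom Xk$ with $k<Nn$, with
coefficients of norm at most $Nn$. The bound follows.
\end{proof}

\section{Difference Systems}\label{difference}
We now turn to systems in one variable,
\begin{equation}\label{system}
g(t)=T(t)g(t+1),\qquad T\in\GL_s(\Q(t)).
\end{equation}
For any matrix or scalar function $T$, write
$T^{[k]}(t)=T(t)T(t+1)\cdots T(t+k-1)$. A gauge transformation replaces
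$T(t)$ by $U(t)^{-1}T(t)U(t+1)$.

\subsection{Growth Rates}
\begin{definition}
The \emph{growth rate} $\La_p(T)$ is the infimum of those
$\lambda\ge0$ for which there is a constant $C$ such that
\[
\|T^{[k]}\|_\rho\le C\rho^{-C}\exp(\lambda k)
\qquad\text{for all $k\ge1$ and $0<\rho\le k^{-2}$.}
\]
\end{definition}

\begin{lemma}\label{factors}
The growth rate is invariant under rational gauge transformations. If
$T$ is block triangular, then $\La_p(T)$ is the largest of the growth
rates of the diagonal blocks. Hence $\La_p$ depends only on the
composition factors of the system.
\end{lemma}
\begin{proof}
A fixed rational matrix $X$ satisfies $\|X\|_\rho\le C\rho^{-C}$ for
$\rho\le1$. This gives the first claim. If $T$ has diagonal blocks
$T',T''$ and upper corner $X$, then the corner of $T^{[k]}$ is the sum
of the products $T'^{[j]}(t)X(t+j)T''^{[k-j-1]}(t+j+1)$. This gives the
second.
\end{proof}

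The growth rate is defined by a supremum over $\Z_p$. Nevertheless, it
can be bounded by an average along a single orbit, with a constant
that does not depend on $p$.

\begin{proposition}\label{average}
Write $T=B/q$, where $q$ is monic with roots in $\Z_{(p)}$ and $B$ is a
polynomial matrix of degree at most $D$, with $D\ge1$. Suppose that
$T^{\pm1}$ are regular at all integers $n\ge0$, and set
$\psi(n)=\log\max(|T^{[n]}(0)|_p,|T^{[n]}(0)^{-1}|_p)$. Then
\[
\La_p(T)\le128D\,\liminf_{K\to\infty}K^{-2}\sum_{n\le K}\psi(n).
\]
\end{proposition}
\begin{proof}
Put $f_k=B^{[k]}/(k!)^{\deg q}$. The sequence $\|B^{[k]}\|_0$ is
submultiplicative and $\frac1k\log|k!|_p$ converges, so
$\lambda=\lim\frac1k\log\|f_k\|_0$ exists in $[-\infty,\infty)$. The
polynomial $q^{[k]}/(k!)^{\deg q}$ is a product of $\deg q$ binomial
coefficients. By Lemma~\ref{binomial},
$\|T^{[k]}\|_\rho\le\rho^{-\deg q}\|f_k\|_0$ when $k\ge D$ and
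$\rho\le k^{-2}$. Therefore, $\La_p(T)\le\max(0,\lambda)$. Since
$T^{[k]}(n)=T^{[n]}(0)^{-1}T^{[n+k]}(0)$, we also have
\begin{equation}\label{values}
\log|f_k(n)|_p\le\psi(n)+\psi(n+k)\qquad(n\ge0).
\end{equation}

Note that $\psi\ge0$. Let $\omega$ be larger than the lower limit in
the statement, and fix $j\ge1$. Take a large $K$ with
$\sum_{n\le K}\psi(n)\le\omega K^2$, and set $k=\lfloor K/8D\rfloor$.
The right side of \eqref{values} is at most $16\omega K$ for at least
$3K/8$ of the integers $0\le n<K/2$. Let $E\subset[0,K]$ be the union
of the blocks $\{ip^j,\dots,(i+1)p^j-1\}$ that contain such an integer.
As $|\psi(n+1)-\psi(n)|=O(\log(n+2))$, we obtain
$\log|f_k(n)|_p\le16\omega K+O(\log K)$ for all $n\in E$.

Since $\#E>\deg f_k$, Lagrange interpolation gives
\[
f_k(a)=\sum_{n\in E}f_k(n)\prod_{n'\in E\setminus\{n\}}\frac{a-n'}{n-n'}
\qquad(a\in\Z_p).
\]
For $i\le j$, the set $E$ is equidistributed modulo $p^i$. Thus, $p^i$
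divides at least $\#E/p^i-1$ of the numerators and exactly that many of
the denominators. For $i>j$, it divides at most $K/p^i$ of the
denominators. Each product therefore has norm at most $p^{K/p^j}$, and
\[
\log\|f_k\|_0\le16\omega K+Kp^{-j}\log p+O(\log K).
\]
Divide by $k$, and let first $K$ and then $j$ tend to infinity. We get
$\lambda\le128D\omega$.
\end{proof}

\subsection{The Mellin Transform}
\begin{definition}
The system \eqref{system} is \emph{normalized of degree $D\ge1$} if it
is written as $T=B/q$, where $q$ is monic of degree $D$ with rational
roots and $B$ is a polynomial matrix of degree at most $D$. It is
\emph{$p$-integral} if $B$ and $q$ have coefficients in $\Z_{(p)}$.
\end{definition}

Let $T$ be normalized, with expansion $T_0+T_1t^{-1}+\cdots$ at
infinity. Its Mellin transform (see \cite{LS}) is the operator
\[
\cD=q(-\theta)-B(-\theta)z,\qquad\theta=z\tfrac d{dz}.
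\]
The coefficient of $\theta^D$ is $(-1)^D(I-zT_0)$. Put $N=sD$ and
$Y=(\varphi,\theta\varphi,\dots,\theta^{D-1}\varphi)$. There is a block
companion matrix $A\in\Mat_N(\Q(z))$ such that
\begin{equation}\label{companion}
(\theta-A)Y=\bigl(0,\dots,0,(-1)^D(I-zT_0)^{-1}\cD\varphi\bigr).
\end{equation}
If $\chi=\det(I-zT_0)$, then $\chi A$ is a polynomial matrix of degree
at most $s$. The eigenvalues of $A(0)$ are the negatives of the roots
of $q$. If $T$ is $p$-integral, then $\chi$ and $\chi A$ are
$p$-integral, and $A\in\Mat_N(\Z_p[[z]])$. Finally, let $q_1$ be the
coefficient of $t^{D-1}$ in $q$. Reading off the coefficient of
$\theta^{D-1}$ in $\cD$ gives
\begin{equation}\label{trace}
\Tr A=sq_1+z\Tr\bigl((I-zT_0)^{-1}(DT_0-T_1)\bigr).
\end{equation}

\begin{lemma}\label{radius}
If $T$ is normalized and $p$-integral, then $\gamma_p(A)\le s\La_p(T)$.
\end{lemma}
\begin{proof}
The system $\theta Y=AY$ has a formal fundamental matrix $H(z)z^J$,
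where $H\in\GL_N(\Q((z)))$ and $J\in\Mat_N(\Q)$ has its eigenvalues in
$\Z_{(p)}$. Write its first block row as $\sum\Phi_nz^{n+J}$, and let
$\mathsf J$ denote right multiplication by $J$. The equation
$\cD\varphi=0$ says that
$q(-n-\mathsf J)\Phi_n=B(-n-\mathsf J)\Phi_{n-1}$. Choose $n_0$ such
that $q(-n-\mathsf J)$ is invertible for $n>n_0$. Then
\[
\Phi_{n_0+k}=T^{[k]}(-n_0-k-\mathsf J)\Phi_{n_0}.
\]
This involves the first $N$ Taylor coefficients of $T^{[k]}$ at the
points $-n_0-k-\alpha$, where $\alpha$ is an eigenvalue of $J$. Such a
point differs from a pole of $T^{[k]}$ by a nonzero rational number
with numerator $O(k)$. For large $k$, the $p$-adic distance between
them exceeds $k^{-2}$. Cauchy's estimate now shows that $H$ converges
for $0<|z|_p<\exp(-\La_p)$.

Fix $0<\tau<\exp(-\La_p)$. We have
$A_kH=\sum H_n\binom{n+J}kz^n$, and
$|\binom{n+J}k|_p=O(k^N)$ uniformly in $n$ by
Lemma~\ref{binomial}\eqref{bin1}. Thus, $|A_k|_{0,\tau}=O(k^N)$. The
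matrix $\chi^kA_k$ is polynomial of degree at most $sk$, and
$|\chi|_{0,\tau}=|\chi|_{0,1}=1$. It follows that
$|A_k|_{0,1}=O(k^N\tau^{-sk})$.
\end{proof}

Our first uniform estimate comes from the singular point $z=0$.

\begin{proposition}\label{products}
Let $T$ be normalized and $p$-integral. Suppose that
$|j-\beta|_p\ge\rho>0$ for $1\le j\le n$ and every root $\beta$ of $q$.
Then
\[
|T^{[n]}(1)|_p\le\rho^{-N}(Nn)^N\exp(sNn\La_p(T)).
\]
\end{proposition}
\begin{proof}
Put $g_j=T(j)\cdots T(n)$ and $\varphi=\sum_{j=1}^ng_jz^{-j}$. Then
$\cD\varphi=B(n)z^{-n}-B(0)g_1$. By \eqref{companion}, the polynomial
matrix $W=z^nY$ has the property that $(\theta-n-A)W$ is $p$-integral
modulo $z^n$. The eigenvalues of $n+A(0)$ are the numbers $n-\beta$,
and $\gamma_p(n+A)=\gamma_p(A)$. Lemmas~\ref{inverse} and \ref{radius}
bound the coefficient of $z^{n-1}$ in $W$. Its first block is
$g_1=T^{[n]}(1)$.
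\end{proof}

\subsection{Formal Solutions}
The second estimate comes from the point $z=1$. Put $u=1-z$. For
$\alpha\in\C$ not a negative integer, the beta integral suggests the
definition
\[
\mu(u^\alpha)=\frac{\Gamma(\alpha+1)\Gamma(t)}{\Gamma(t+\alpha+1)}.
\]
Expanding at $t=\infty$, we obtain a bijection
$\mu:u^\alpha\C[[u]]\to t^{-\alpha-1}\C[[t^{-1}]]$ that respects
leading terms. This is the classical correspondence with factorial
series \cite{No}. It satisfies $\mu(z\varphi)(t)=\mu(\varphi)(t+1)$,
and $\mu(-\theta u^\alpha)=t\mu(u^\alpha)$ for $\alpha\ne0$. For
$\alpha=0$, the two sides of the last identity differ by a constant. We
draw two conclusions.
\begin{itemize}
\item[(a)] Suppose that $\alpha\notin\Z$, or that $\alpha$ is an
  integer with $\alpha\ge D$. Then $\varphi\in u^\alpha\C[[u]]^s$
  satisfies $\cD\varphi=0$ if and only if $\mu(\varphi)$ satisfies
  \eqref{system}.
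\item[(b)] Write a solution $g\in\Q[[t^{-1}]]^s$ of \eqref{system} as
  \begin{equation}\label{factorial}
  g=g(\infty)+\sum_{k\ge0}a_k\frac{k!}{t(t+1)\cdots(t+k)}.
  \end{equation}
  Then $\varphi=\sum a_ku^k$ satisfies $\cD\varphi=0$. Indeed,
  $\mu(\cD\varphi)$ is a polynomial that vanishes at infinity.
\end{itemize}

\begin{proposition}\label{formal}
Let $\cF$ be a set of normalized systems of the same size and degree,
all $p$-integral for $p\ge p_0$. Suppose that any two of them are
related by a gauge transformation in
$\GL_s(\Q(t))\cap\GL_s(\Q[[t^{-1}]])$, and that their common growth
rates satisfy $\sum_{p\ge p_0}\La_p<\infty$. Then there is a constant
$C$ with the following property. If $p\ge C$, $T\in\cF$, and
$g\in\Z_{(p)}[[t^{-1}]]^s$ solves \eqref{system}, then the coefficients
in \eqref{factorial} satisfy
\[
|a_k|_p\le(k+2)^C\exp(C(k+1)\La_p).
\]
\end{proposition}
\begin{proof}
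In the coordinate $u$, the differential system has matrix
$\tilde A=-uA/z$, with a pole of order at most $s$ at $u=0$. By
Lemma~\ref{radius} and Theorem~\ref{known}\eqref{Katz}, this point is
regular singular with rational exponents. By
Theorem~\ref{known}\eqref{GL}, there is a stable lattice $L$ with
$L_0\subset L\subset u^{-sN}L_0$. Write $L=UL_0$ as in
Lemma~\ref{chain}; the degrees of $U^{\pm1}$ are at most $sN^2$. The
substitution $Y=UZ$ gives a system $\nabla Z=0$, where
$\nabla=u\frac d{du}-A'$ and $A'$ is regular at $u=0$. The polynomial
$\chi$ is the same for all $T\in\cF$. For large $p$, $z\chi(z)$ is a
power of $u$ times a unit of $\Z_p[[u]]$. Hence
$A'\in\Mat_N(\Z_p[[u]])$ for all $p$ beyond a bound independent of $T$.

We claim that the eigenvalues of $A'(0)$ lie in a finite subset of $\Q$
independent of $T$. Let $\Omega$ be the set of $\alpha\in\Q$ for which
\eqref{system} has a formal solution
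$t^{-\alpha-1}(g_0+g_1t^{-1}+\cdots)$ with $g_0\ne0$. This set is the
same for all $T\in\cF$. It has at most $s$ elements, because solutions
of distinct orders are independent over the constants. Suppose that
$\alpha$ is the largest eigenvalue of $A'(0)$ in its class modulo
$\Z$. The method of Frobenius gives a nonzero solution
$Z\in u^\alpha\Q[[u]]^N$. The corresponding $\varphi$ is nonzero, and
its order is congruent to $\alpha$ modulo $\Z$ and at least
$\alpha-sN^2$. By (a), this order lies in $\Omega$ or is an integer
less than $D$. Thus, the eigenvalues are bounded above and have a fixed
common denominator.

Their sum is $\dim L/L_0$ plus the constant term of $\Tr\tilde A$. The
latter depends only on the second term in \eqref{trace}. Up to
simultaneous conjugation, the gauge transformations in question replace
$(T_0,T_1)$ by a pair $(T_0,T_1+[T_0,X])$. This leaves that term
unchanged. The sum of the eigenvalues is therefore bounded, and the
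claim follows.

Choose an integer $\kappa\ge1$ larger than all of these eigenvalues.
Let $\varphi$ be the series attached to $g$ in (b), and write the
corresponding vector $Z=U^{-1}Y\in\Q[[u]]^N$ as $Z_*+u^\kappa W$, with
$\deg Z_*<\kappa$. Since $g$ has $p$-integral coefficients, every
$k!a_k$ is $p$-integral. Hence $Z_*$ is $p$-integral when
$p>\kappa+D$. It follows that the power series
\[
(\nabla+\kappa)W=-u^{-\kappa}\nabla Z_*
\]
is $p$-integral. The eigenvalues of $A'(0)-\kappa$ lie in a fixed
finite set of negative rationals. For large $p$, Lemma~\ref{inverse}
therefore applies with $\rho=1/(Cn)$. It bounds the first $n$
coefficients of $W$ by $(CNn^2)^N\exp(sNn\La_p)$. Taking $n=k+sN^2+1$
and using $Y=UZ$ gives the result.
\end{proof}

\section{Conservative Fields}\label{fields}
In this section, we state the main theorem and construct the subspace
that appears in it. Throughout, $M$ is a conservative matrix field. The
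degree of a rational function is the total degree of its numerator
minus that of its denominator. The degree of a matrix is the largest
degree of an entry.

\subsection{The Main Theorem}
\begin{definition}
The field $M$ is \emph{split} if there is a finite set $\cL$ of nonzero
rational linear forms such that the denominators of the
$M_{\pm e_i}$ are products of factors $\ell(\bx)+c$, with $\ell\in\cL$
and $c\in\Q$. The hyperplanes $\ker\ell$ are its \emph{walls}. The field
is \emph{balanced} if $\deg M_w+\deg M_w^{-1}$ is bounded independently
of $w$.
\end{definition}

A field is balanced if the matrices $M_{e_i}$ and their inverses have
degree at most zero after a rational gauge transformation and
multiplication by scalar functions. The fields for $\zeta(3)$, for
$\pi$, and for the Gauss function at a rational argument that are
displayed in \cite{W} are all split and balanced.

For $g\in\GL_r(\Q)$, let $h(g)=\sum_{p\le\infty}\log|g|_p$. This is the
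logarithm of the norm of the primitive integer matrix proportional to
$g$. Write $\Ad g=g\otimes{}^tg^{-1}$.

\begin{definition}
A \emph{trajectory} is a pair $(x,v)\in\Q^d\times(\Z^d\setminus\{0\})$
such that $M_v^{\pm1}$ are regular at $x+nv$ for all $n\ge0$. It has
\emph{factorial reduction} if $h(M_{nv}(x))=O(n)$.
\end{definition}

\begin{theorem}\label{main}
Let $M$ be split and balanced. There is a subspace $F\subset\Q^d$,
equal either to $\Q^d$ or to an intersection of walls, with the
following properties.
\begin{enumerate}
\item\label{main1} A trajectory $(x,v)$ has factorial reduction if and
  only if $v\in F$.
\item\label{main2} For every $x\in\Q^d$, there is a constant $C$ such
  that the following holds for all $R\ge1$. The matrices $\Ad M_w(x)$
  with $w\in F\cap\Z^d$ and $|w|\le R$, insofar as they are defined,
  have entries bounded by $C^R$ and a common denominator bounded by
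  $C^R$.
\end{enumerate}
\end{theorem}

Part \eqref{main2} consists of the growth conditions in Siegel's
definition of a $G$-function. They concern a common denominator,
whereas factorial reduction only bounds individual heights. We will
prove the theorem in Section~\ref{propagation}. First, we record two
consequences.

\begin{corollary}\label{all}
Let $M$ be split and balanced. Suppose that some trajectories have
factorial reduction and that no wall contains all of their directions.
Then every trajectory has factorial reduction. In particular, one
direction off the walls suffices, as do any $d$ independent directions.
\qed
\end{corollary}

When $r=2$, let $s_n$ be the ratio of the entries of $M_{nv}(x)e_2$.
Say that the trajectory \emph{converges geometrically} if $s_n\to l$
and $\frac1n\log|s_n-l|$ has a finite negative limit. Following
\cite{W}, define $\delta_n$ by $|s_n-l|=H(s_n)^{-1-\delta_n}$, where
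$H$ is the naive height. The trivial value of this measure is $-1$.

\begin{corollary}
Let $M$ be split and balanced of rank two. A geometrically convergent
trajectory $(x,v)$ satisfies $\liminf\delta_n>-1$ if and only if
$v\in F$.
\end{corollary}
\begin{proof}
The inequality says that $\log H(s_n)=O(n)$, and this follows from
factorial reduction. For the converse, consider the points
$P_j(t)=[M_{jv}(x+tv)e_2]$ of the projective line, for $j=0,1,2$. The
matrix $M_{nv}(x)$ sends $P_j(n)$ to $s_{n+j}$. Since $s_n$ is not
periodic, the $P_j(t)$ are distinct. A projective transformation is
determined by the images of three points, so
$h(M_{nv}(x))\le\sum_j\log H(s_{n+j})+O(\log n)$.
\end{proof}

\subsection{Denominators}
We have $h(g)\le h(\Ad g)\le rh(g)+O(1)$. For the rest of this section
and the next, we may therefore \emph{replace $M$ by $\Ad M$}. We still
write $r$ for the rank. Now $\deg M_w\le m$ for a fixed $m\ge1$, and the
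entries of $M_w^{-1}$ are a permutation of those of $M_w$.

We take the forms in $\cL$ to be pairwise nonproportional. We also
scale them so that their coefficients, and all of the constants $c$
above, are integers. Fix a primitive vector $\xi\in\Z^d$ that lies on
no wall. From now on, $C$ denotes a constant that may change from line
to line. It may depend on the field and on a fixed base point or
direction, but not on $p$, $n$, $R$, or a variable point $a$.

By \eqref{flat}, $|M_w|_{0,1}\le C^{|w|}$ at every prime, and
$|M_w|_{0,1}\le1$ for $p\ge C$.

\begin{lemma}\label{poles}
There is an integer $\nu\ge1$ such that, for every integer $R\ge1$, the
polynomial
\[
Q_R(\bx)=\prod_{\ell\in\cL}\binom{\ell(\bx)+\nu R}{2\nu R+1}^{\nu}
\]
is a common denominator of the $M_w$ with $|w|\le R$. The polynomial
matrices $Q_RM_w$ have degree at most $CR$.
\end{lemma}
\begin{proof}
Extend $\xi$ to a basis of $\Z^d$, and add large multiples of $\xi$ to
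the other basis vectors. This gives a basis $b_1,\dots,b_d$ lying off
the walls. Write $M_w$ as a product along $d$ segments parallel to the
$b_i$, each of length $O(R)$. Every $\ell\in\cL$ is strictly monotone
on each segment. Hence a factor $\ell+c$ occurs a bounded number of
times, and only for $|c|=O(R)$.
\end{proof}

\begin{lemma}\label{arch}
Fix $x\in\Q^d$. If $|w|\le R$ and $M_w$ is regular at $x$, then
$|M_w(x)|_\infty\le C^R$.
\end{lemma}
\begin{proof}
Let $\mathcal O$ be the discrete valuation ring of rational functions
of degree at most zero. Since $M$ is balanced,
$\sum_wM_w\mathcal O^r=V\mathcal O^r$ for some $V\in\GL_r(\Q(\bx))$.
The matrices $\tilde M_w=V(\bx)^{-1}M_w(\bx)V(\bx+w)$ have entries in
$\mathcal O$. Choose $\xi'\in\Z^d$ off the walls at which the leading
forms of the denominators of $V^{\pm1}$ and $\tilde M_{\pm e_i}$ do not
vanish. If $C_1$ is large and $|\zeta|=C_1R$, then the
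$\tilde M_{\pm e_i}$ are uniformly bounded along a shortest lattice
path from $x+\zeta\xi'$ to $x+\zeta\xi'+w$. The matrices $V^{\pm1}$ are
$O(R^C)$ at its ends. Thus, $M_w(x+\zeta\xi')$ is bounded by $C^R$ on
this circle, and so is $Q_R(x+\zeta\xi')$.

By the maximum principle, $(Q_RM_w)(x+\zeta\xi')$ is bounded by $C^R$
inside the circle. On a small fixed circle about $\zeta=0$, the numbers
$\ell(x+\zeta\xi')$ stay away from $\Z$. The formula in
Lemma~\ref{binomial}\eqref{bin2} gives $|Q_R|^{-1}\le C^R$ there. The
matrix $M_w(x+\zeta\xi')$ has no pole inside the small circle, so the
maximum principle applies again.
\end{proof}

\subsection{Tame Directions}
For $a\in\Z_p^d$, let $\eta_R(a)$ be the minimum of $1$ and the numbers
$|\ell(a)+c|_p$, where $\ell\in\cL$ and $c$ is an integer with
$|c|\le R$.

\begin{definition}
A vector $v\in\Z^d$ is \emph{tame} if there are a constant $C$ and
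numbers $\ep_p\ge0$ with $\sum_p\ep_p<\infty$ such that
\begin{equation}\label{tame}
|M_{nv}(a)|_p\le\bigl(2n/\eta_{Cn}(a)\bigr)^C\exp(\ep_pn)
\end{equation}
for all $p\ge C$, all $n\ge1$, and all $a\in\Z_p^d$ with
$\eta_{Cn}(a)>0$.
\end{definition}

For fixed $y\in\Z^d$ and large $p$, we have
$|M_y(a)|_p\le\eta_C(a)^{-C}$. Also,
$\eta_R(a+y)\ge\eta_{R+C|y|}(a)$ for every $y\in\Z^d$. By
\eqref{flat}, it follows that the tame vectors form a subgroup, and
that a vector with a nonzero tame multiple is tame. Hence the tame
vectors are the lattice points of a subspace. \emph{We define $F$ to be
this subspace.}

\begin{proposition}\label{uniform}
The subspace $F$ satisfies part \eqref{main2} of Theorem~\ref{main}. In
particular, every trajectory with direction in $F$ has factorial
reduction.
\end{proposition}
\begin{proof}
We may take $R\ge2$ to be an integer. Let $w\in F\cap\Z^d$, with
$|w|\le R$ and $M_w$ regular at $x$, and put $P=Q_RM_w$. In lowest
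terms, the denominator of $M_w$ is a product of factors $\ell+c$ whose
values at $x$ are nonzero rationals with numerators $O(R)$. Therefore,
\begin{equation}\label{evaluate}
|M_w(x)|_p\le|M_w|_{x,\rho}=|P|_{x,\rho}/|Q_R|_{x,\rho}
\qquad\text{for }\rho=1/(C_0R),
\end{equation}
where $C_0$ is a large constant. If $p>C_0R$, we may take $\rho=1$
instead and obtain $|M_w(x)|_p\le1$. For any one fixed prime, we have
$|P|_{x,\rho}\le C^R$, while $|Q_R|_{x,\rho}\ge R^{-C}$ by
Lemma~\ref{binomial}\eqref{bin2}. Any fixed finite set of primes thus
contributes at most $C^R$ to the common denominator.

It remains to treat large primes $p\le C_0R$. Express $w$ in a fixed
basis of $F\cap\Z^d$. Then \eqref{tame} gives a summable sequence
$(\ep_p)$ and a constant $C_1$, both independent of $C_0$, such that
\begin{equation}\label{pointwise}
|P(a)|_p\le|M_w(a)|_p\le\bigl(2R/\eta_{C_1R}(a)\bigr)^{C_1}\exp(\ep_pR).
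\end{equation}
We may assume that $C_0>2C_1$ and $C_0R\ge\deg P$. Choose
$a_0\in\Z_p^d$ with $|P(a_0)|_p=\|P\|_0$, and let $p^k$ be the least
power of $p$ exceeding $C_0R$. By Lemma~\ref{binomial}\eqref{bin1},
$|P(a)|_p=\|P\|_0$ whenever $a\equiv a_0\pmod{p^k}$.

Consider the points $a=a_0+jp^k\xi$ with $0\le j\le\#\cL$. For each
$\ell$, there is at most one $c$ with $|c|\le C_1R$ for which $p^k$
divides $\ell(a_0)+c$. For this $c$, there is at most one $j$ for which
$p^{k+1}$ divides $\ell(a)+c$. Hence one of these points satisfies
$\eta_{C_1R}(a)\ge p^{-k}\ge(C_0R)^{-2}$. By \eqref{pointwise},
$\|P\|_0\le R^C\exp(\ep_pR)$. Lemma~\ref{binomial} and
\eqref{evaluate} now give
\begin{equation}\label{localbound}
|M_w(x)|_p\le R^C\exp(\ep_pR).
\end{equation}
This bound is independent of $w$. There are $O(R/\log R)$ primes below
$C_0R$, so the product of the bounds is at most $C^R$. The entries are
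bounded by Lemma~\ref{arch}.
\end{proof}

\section{Propagation}\label{propagation}
Two things remain to be shown: factorial reduction implies tameness,
and $F$ is cut out by walls. For both, we need to normalize the systems
on a family of parallel lines simultaneously.

Fix $v\in\Z^d\setminus\{0\}$. Let $\Gamma_v$ be the group of lattice
vectors lying on every wall that contains $v$. Call a factor $\ell+c$
\emph{parallel} if $\ell(v)=0$. Such a factor is invariant under
$\Gamma_v$. By \eqref{flat}, only finitely many parallel factors occur
in the denominators of the $M_w$ with $w\in\Gamma_v$. Let $\Delta$ be
their product. Write $S_a(t)=M_v(a+tv)$ whenever this is defined.

\begin{lemma}\label{normalize}
There are integers $m_1$ and $D$ with the following property. For each
$a\in\Q^d$ with $\Delta(a)\ne0$, there is a matrix
$U_a\in\Mat_r(\Z[t])$ whose inverse is an integer polynomial matrix of
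degree at most $m_1$ in $t^{-1}$, such that the matrices
\[
T_a=U_a(t)^{-1}S_a(t)U_a(t+1),\qquad
G_{a,w}=U_a(t)^{-1}M_w(a+tv)U_{a+w}(t)\quad(w\in\Gamma_v)
\]
lie in $\GL_r(\Q[[t^{-1}]])$. Moreover:
\begin{enumerate}
\item $T_a$ and $T_a^{-1}$ are normalized of degree $D$. The roots of
  their denominators are among $0$, $-1$, and the numbers
  $-(\ell(a)+c)/\ell(v)$ with $\ell(v)\ne0$ and $|c|\le C$.
\item Suppose that $p\ge C$, $a\in\Z_{(p)}^d$, and $|\Delta(a)|_p=1$.
  Then $T_a^{\pm1}$ are $p$-integral, and
  $G_{a,w}\in\Mat_r(\Z_{(p)}[[t^{-1}]])$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w\in\Gamma_v$. By Lemma~\ref{poles}, the denominator of $M_w$ has
at most $\nu\deg\Delta$ parallel factors. Every other factor has degree
one on the line $a+tv$. Hence $M_w(a+tv)$ has degree at most
$m'=m+\nu\deg\Delta$ in $t$. The sum
\[
L_a=\sum_{w\in\Gamma_v}M_w(a+tv)\,\Q[[t^{-1}]]^r
\]
is therefore a lattice that contains the standard one with codimension
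at most $m_1=rm'$. By \eqref{flat}, $M_w(a+tv)L_{a+w}=L_a$. The
substitution $t\mapsto t+1$ carries $L_a$ to $L_{a+v}$. Taking $U_a$
from Lemma~\ref{chain}, with $u=t^{-1}$, proves the first assertion.

Let $q_a(t)$ be the monic polynomial obtained by restricting a fixed
common denominator of $M_v$ to the line; we take this denominator in
lowest terms. Then $t^{m_1}(t+1)^{m_1}q_a$ is a denominator of
$T_a^{\pm1}$, which gives (1). For (2), note that the parallel factors
are units and that the nonzero numbers $\ell(v)$ are units for large
$p$. Since $|M_w|_{0,1}\le1$, the matrix $M_w(a+tv)$ is a $p$-integral
polynomial matrix divided by a monic $p$-integral polynomial.
\end{proof}

\begin{proposition}\label{parallel}
Let $(x,v)$ be a trajectory. If $\sum_{p\ge p_0}\La_p(S_x)<\infty$ for
some $p_0$, then $v$ is tame, with $\ep_p=C\La_p(S_x)$ for large $p$.
\end{proposition}
\begin{proof}
Let $a=x+y$, with $y\in\Z^d$ and $\Delta(a)\ne0$. We first show that
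$\La_p(S_a)=\La_p(S_x)$. Some care is needed, because $M_y$ may have a
pole along the whole line $x+tv$. Introduce a variable $\epsilon$, and
consider the operator
\[
g(t)\longmapsto M_v(x+tv+\epsilon\xi)\,g(t+1)
\]
on $\Q(t)((\epsilon))^r$. It maps each of the lattices
$\Q(t)[[\epsilon]]^r$ and $M_y(x+tv+\epsilon\xi)\Q(t)[[\epsilon]]^r$
onto itself. Their reductions modulo $\epsilon$ are the systems $S_x$
and $S_a$. Now apply the argument of Brauer and Nesbitt. Up to scaling,
two stable lattices are joined by a chain of stable lattices whose
consecutive terms satisfy $\epsilon L\subset L'\subset L$. The
reductions of $L$ and $L'$ are then both extensions built from $L/L'$
and $L'/\epsilon L$. Thus, $S_x$ and $S_a$ have the same composition
factors, and Lemma~\ref{factors} applies.

Let $p$ be large, and suppose that $|\Delta(a)|_p=1$ and
$\eta_{Cn}(a)>0$. With $U=U_{a-v}$, we have
\[
M_{nv}(a)=U(1)\,T_{a-v}^{[n]}(1)\,U(n+1)^{-1}.
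\]
The outer factors have norms at most $1$ and $(n+1)^{m_1}$. By
Lemma~\ref{normalize}, Proposition~\ref{products} applies to the middle
factor with $\rho=\eta_{Cn}(a)/(n+1)$. This proves \eqref{tame} at $a$.

For arbitrary $a\in x+\Z^d$, there is a $j$ with
$0\le j\le\deg\Delta$ such that $|\Delta(a+j\xi)|_p=1$. The identity
\[
M_{nv}(a)=M_{j\xi}(a)\,M_{nv}(a+j\xi)\,M_{-j\xi}(a+j\xi+nv)
\]
gives \eqref{tame} with a larger $C$. Finally, $x+\Z^d$ is dense in
$\Z_p^d$, and both sides of \eqref{tame} are continuous where
$\eta_{Cn}>0$.
\end{proof}

\begin{corollary}\label{converse}
If $(x,v)$ has factorial reduction, then
$\sum_{p\ge p_0}\La_p(S_x)<\infty$ for some $p_0$, and $v\in F$.
\end{corollary}
\begin{proof}
The numbers $\psi_p(n)=\log|M_{nv}(x)|_p$ are nonnegative, since the
matrix and its inverse have the same entries. For the same reason,
$|M_{nv}(x)|_\infty\ge1/r$. Thus,
$\sum_p\psi_p(n)\le h(M_{nv}(x))+\log r=O(n)$. Apply
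Proposition~\ref{average} at each large prime, sum using Fatou's lemma,
and invoke Proposition~\ref{parallel}.
\end{proof}

We can now change the direction.

\begin{proposition}\label{transverse}
If $v\ne0$ is tame, then every $w\in\Gamma_v$ is tame.
\end{proposition}
\begin{proof}
We may assume that $w\ne0$. Choose $x\in\Q^d$ with $\ell(x)\notin\Z$
for all $\ell\in\cL$. Every matrix of the field is then regular on
$x+\Z^d$. By Proposition~\ref{uniform} and Corollary~\ref{converse},
the numbers $\La_p=\La_p(S_x)$ are summable over the large primes.

For $n\ge0$, put $g_n=G_{x,nw}$. Applying \eqref{flat} to $nw+v$ in the
two possible orders gives
\[
g_n(t)=T_x(t)\,g_n(t+1)\,T_{x+nw}(t)^{-1}.
\]
In other words, $g_n$ solves the system
$\cT_n:X\mapsto T_xXT_{x+nw}^{-1}$, which has size $r^2$ and is
normalized of degree $2D$. Right multiplication by $g_n$ is a gauge
transformation between $\cT_0$ and $\cT_n$. It is rational, and it is
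invertible over $\Q[[t^{-1}]]$. The system $\cT_0$ is gauge equivalent
to $X\mapsto S_xXS_x^{-1}$, so its growth rates are at most $2\La_p$.
Since $\Delta(x+nw)=\Delta(x)\ne0$, part (2) of Lemma~\ref{normalize}
applies for all primes beyond a bound independent of $n$.

The family $\{\cT_n\}$ therefore satisfies the hypotheses of
Proposition~\ref{formal}. For large $p$, the coefficients of $g_n$ in
\eqref{factorial} satisfy
\begin{equation}\label{coefficients}
|a_k|_p\le(k+2)^C\exp(C(k+1)\La_p),
\end{equation}
with $C$ independent of $n$.

We recover a value of $g_n$ from these coefficients. Let $n\ge2$ and
$Q(t)=t^{m_1}Q_{n|w|}(x+tv)$. Then $Qg_n$ is a polynomial matrix,
$\deg Q\le Cn$, and $\|Q\|_0\le1$. By Lemma~\ref{binomial}\eqref{bin2},
$|Q(1)|_p\ge n^{-C}$. Multiply \eqref{factorial} by $Q$ and take
polynomial parts. Since
$k!/(t(t+1)\cdots(t+k))=\sum_i(-1)^i\binom ki(t+i)^{-1}$, we obtain
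\[
Q(t)g_n(t)=Q(t)g_n(\infty)+\sum_{k<\deg Q}a_k
\sum_{i=0}^k(-1)^i\binom ki\frac{Q(t)-Q(-i)}{t+i}.
\]
Set $t=1$ and use \eqref{coefficients}. This gives
$|g_n(1)|_p\le n^C\exp(Cn\La_p)$. The matrices $U_a(1)$ lie in
$\GL_r(\Z)$, so
\[
\log|M_{nw}(x+v)|_p\le Cn\La_p+C\log n.
\]
By Proposition~\ref{average}, the growth rates of the trajectory
$(x+v,w)$ are at most $C\La_p$ for large $p$.
Proposition~\ref{parallel}, applied in the direction $w$, shows that
$w$ is tame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Parts \eqref{main1} and \eqref{main2} follow from
Proposition~\ref{uniform} and Corollary~\ref{converse}. Suppose that
$F\ne0$. Choose a nonzero $v\in F\cap\Z^d$ that lies only on those
walls which contain $F$. Then $\Gamma_v$ spans the intersection of
these walls, and $\Gamma_v\subset F$ by Proposition~\ref{transverse}.
Hence $F$ is this intersection, which is $\Q^d$ if no wall contains $F$.

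Finally, suppose that $F=0$. If $v$ lies on every wall, then the
$M_{nv}$ have a common denominator independent of $n$, by
Lemma~\ref{poles}. Such a $v$ is tame, with $\ep_p=0$. The intersection
of all the walls is therefore zero.
\end{proof}

\begin{rmk}\label{lcm}
The estimates hold prime by prime. Suppose that $(x,v)$ is a trajectory
with $v$ off the walls, and that $\log|M_{nv}(x)|_p=o(n)$ for almost
all $p$. Then $F=\Q^d$, and all of the $\ep_p$ above may be taken to be
zero. By \eqref{localbound}, the common denominator in
Theorem~\ref{main} divides $b^R\lcm(1,\dots,CR)^C$ for some positive
integers $b$ and $C$.
\end{rmk}

\section{Examples}\label{examples}
We close with an application and with examples that mark the limits of
Theorem~\ref{main}. Here, $M$ again denotes the original field. The
$\zeta(3)$ field of \cite{El,Da}, in the form given in \cite{W}, is
generated by
\begin{align*}
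M_{e_1}&=\frac1{x_1^3}\begin{pmatrix}0&-x_1^3\\
(x_1+1)^3&x_1^3+(x_1+1)^3+2x_2(x_2-1)(2x_1+1)\end{pmatrix},\\
M_{e_2}&=\frac1{x_2^3}\begin{pmatrix}
-x_1^3+2x_1^2x_2-2x_1x_2^2+x_2^3&-x_1^3\\
x_1^3&x_1^3+2x_1^2x_2+2x_1x_2^2+x_2^3\end{pmatrix}.
\end{align*}

\begin{proposition}
Every trajectory of this field, from any rational base point, has
factorial reduction. The common denominators have the form described in
Remark~\ref{lcm}.
\end{proposition}
\begin{proof}
The two matrices have degree zero, and their determinants are
$(x_1+1)^3/x_1^3$ and $1$. The field is therefore split and balanced,
with walls $x_1=0$ and $x_2=0$. The trajectory with $x=v=(1,1)$ is
rationally gauge equivalent to the companion system of \eqref{apery}
\cite[Section~2]{W}. The determinants of the companion products are
rational functions of $n$. By Ap\'ery's denominator bound, these
products and their inverses have $p$-adic norm $O(n^C)$ for every $p$.
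Now apply Remark~\ref{lcm}.
\end{proof}

Next, we show that a direction lying on a wall need not control the
others.

\begin{proposition}
Every subspace of $\Q^d$ occurs as $F$ for some split balanced field.
\end{proposition}
\begin{proof}
The matrix
\[
T(t)=\begin{pmatrix}1+2t^{-2}&t^{-1}\\2t^{-1}&1\end{pmatrix}
\]
has determinant one. It generates a split balanced field $M'$ of
dimension one. We have $\Ad T=I+Xt^{-1}+\cdots$, where $X$ has
eigenvalues $0,0,\pm2\sqrt2$. No other eigenvalue differs from
$2\sqrt2$ by an integer, so the system $\Ad T$ has a nonzero solution
in $t^{-2\sqrt2}\C[[t^{-1}]]^4$. By (a) in Section~\ref{difference},
its Mellin transform has an irrational exponent at $z=1$.
Theorem~\ref{known}\eqref{Katz} and Lemma~\ref{radius} show that its
growth rates are not summable over the large primes. By
Corollary~\ref{converse}, $F=0$ for $M'$.

Given nonzero integral forms $\ell_1,\dots,\ell_k$, set
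$M_w(\bx)=\bigoplus_jM'_{\ell_j(w)}(\ell_j(\bx))$. The height of a
diagonal block is at most that of the whole matrix, so this field has
$F=\bigcap_j\ker\ell_j$. The trivial field has $F=\Q^d$.
\end{proof}

Finally, both hypotheses are needed in Corollary~\ref{all}. For
$f\in\Q(t)^\times$, consider the field generated by
\[
M_{e_1}=\diag(1,f(x_1)),\qquad M_{e_2}=\diag(1,f(x_2)^{-1}).
\]
Its polar hyperplanes are parallel to the coordinate axes. From the
base point $(1,1)$, the trajectory in the direction $(1,1)$ is
constant. The direction $(2,1)$ gives the matrices
$\diag(1,\prod_{n<k\le2n}f(k))$. If $f=t$, the field is split but not
balanced, and the product is $(2n)!/n!$. If $f=1+t^{-2}$, the field is
balanced but not split. The denominator of the product is then
divisible by $p^{2\lfloor n/p\rfloor}$ for every prime
$p\equiv3\pmod4$, and $\sum(\log p)/p$ diverges over these primes. In
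both cases, the second trajectory does not have factorial reduction.

\end{document}
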